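# A short proof of the Budur–Liu length formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur and Liu computed the length of the direct image of a rank one local system on the complement of a plane arrangement in $\mathbb C^3$, when the monodromy around every plane is nontrivial. Their proof reduces to torsion local systems by structure theorems for jump loci, and then uses mixed Hodge modules. We give a direct proof that treats all these local systems at once. An Euler characteristic count identifies the error in the formula with the cokernel of one cup product on an open surface. An orthogonal projection in $L^2$ shows that this cokernel is zero.

## 1. Introduction

Let $\mathcal A=\{H_1,\dots,H_r\}$ be an arrangement of affine hyperplanes in $\mathbb C^n$, with complement $j:U\hookrightarrow\mathbb C^n$. Let $L$ be the rank one complex local system on $U$ with monodromy $t_i\in\mathbb C^*$ around $H_i$. Then $P=Rj_*L[n]$ is perverse. We write $\ell(P)$ for its length, $[P]$ for its class in the Grothendieck group, and $h^k$ for $\dim H^k$.

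An *edge* is $\mathbb C^n$ or a nonempty intersection of hyperplanes of $\mathcal A$. An edge $W$ of codimension $w$ determines two local systems.

* The hyperplanes containing $W$ give a central essential arrangement in $\mathbb C^n/W\cong\mathbb C^w$. Its complement $U_W$ carries the rank one local system $L_W$ with the corresponding monodromies $t_i$.
* The complement $\Omega_W\subset\mathbb C^n$ of the other hyperplanes carries the rank one local system $L'_W$ with the remaining monodromies. We write $L^W$ for its restriction to the stratum $U^W=W\cap\Omega_W$.

**Theorem** (Budur–Liu [BL, Theorems 1.1 and 1.5]).

(i) *For all $n$ and $L$,*
$$[P]\ \ge\ \sum_W h^w(U_W,L_W)\,[\mathrm{IC}(W,L^W)],\qquad\text{and so}\qquad \ell(P)\ \ge\ \sum_W h^w(U_W,L_W).$$
*One of these is an equality if and only if the other is.*

(ii) *If $n=3$ and $t_i\ne1$ for every $i$, both are equalities.*

The arrangement need not be central, and the $t_i$ need not have modulus one. Part (ii) is the difficult statement. It yields the combinatorial formulas of [BL] for arrangements with at most triple points (see §5).

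**Previous work.** Equality also holds for the constant sheaf (see [Lo, BG]), and for line arrangements and generic arrangements [AB1, AB2]. It can fail for $n=3$ if some $t_i=1$ [BL, Example 4.4].

The only proof of (ii) that I know of is the original one, which has two stages.

1. It reduces to torsion $L$, using the structure theorem for cohomology jump loci [BW] and the absolute constructibility of length loci [BGLW].
2. It sums the Galois conjugates of $L$ and lifts the direct images to Saito's mixed Hodge modules [Sa]. It then computes weights and applies an exactness criterion for intermediate extension [BFNP, Lemma 2.18].

Liu's later work on plane curve germs [Li] follows the same scheme.

**What is new.** The proof below removes both stages and uses no result of [BL]. Its inputs are the basic formalism of perverse sheaves, the Gysin sequence, Poincaré duality, elliptic regularity, and the classical identity $[\Delta,\omega\wedge\,]=0$ on a Kähler manifold. It also gives two further facts.

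* In every dimension, each composition factor of $P$ is one of the $\mathrm{IC}(W,L^W)$ (Lemma 1). This answers the question in [BL, §3.2] of whether all factors come from rank one local systems.
* In the central case, the error in (ii) is exactly the dimension of the cokernel of a Lefschetz map, over any coefficient field. As a result, (ii) is false in characteristic two (§5).

The surjectivity we need (Lemma 2) is a statement of hard Lefschetz type, and a far more general theorem is due to Mochizuki [Mo]. We do not use it, and we prove Lemma 2 in full. The devices in that proof are classical: a metric of Poincaré type as in [Zu], Gaffney's cutoff argument [Ga], and the rank one case of the Kähler identities for harmonic bundles [Si]. The proof is short because nontrivial monodromy lets us start from compactly supported forms, so $L^2$ cohomology never has to be computed.

**Standard facts.** We use the following from [BBD, §§2.1, 4.2, 4.3].

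* The composition factors of $P$ are intersection complexes of irreducible local systems on the strata $U^W$. Intersection complexes are given by Deligne's truncation formula.
* Restriction to a Zariski open set is exact and sends a simple perverse sheaf to a simple one or to zero. In the first case the sheaf is the intermediate extension of its restriction.
* Tensoring with a rank one local system is exact and preserves simple objects. So does shifted pullback along a linear projection.

The stalk of $R^kj_*L$ at a point of $U^W$ is $H^k(U_W,L_W)$.

If $\mathcal A$ is central and nonempty, then $U\cong V\times\mathbb C^*$, where $V=\mathbb P(U)$ is affine of dimension $n-1$. The monodromy of $L$ along $\mathbb C^*$ is $T=\prod t_i$. When $T=1$, $L$ is the pullback of a local system $K$ on $V$. The Künneth formula gives
$$H^k(U,L)=\begin{cases}0&\text{if }T\ne1,\\ H^k(V,K)\oplus H^{k-1}(V,K)&\text{if }T=1.\end{cases}\tag{1}$$

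## 2. Localization, and the proof of (i)

Let $P_W$ be the direct image of $L_W[w]$ on $\mathbb C^n/W$. Let $\mu_W$ be the multiplicity of the skyscraper sheaf $\mathbb C_0$ as a composition factor of $P_W$.

**Lemma 1.** *We have $[P]=\sum_W\mu_W\,[\mathrm{IC}(W,L^W)]$ and $\mu_W\ge h^w(U_W,L_W)$.*

*Proof.* Fix $W$ and let $p:\mathbb C^n\to\mathbb C^n/W$ be the projection. Comparing monodromies gives $L\cong p^*L_W\otimes L'_W$ on $U$. Since $L'_W$ is a local system on all of $\Omega_W$,
$$P|_{\Omega_W}\cong\big(p^*P_W[n-w]\big)|_{\Omega_W}\otimes L'_W .$$
A composition series of $P_W$ therefore gives one of $P|_{\Omega_W}$. The factors supported on $U^W$ are those coming from $\mathbb C_0$, and each is $L^W[n-w]$. So the factors of $P$ with support $W$ are exactly $\mu_W$ copies of $\mathrm{IC}(W,L^W)$.

The sheaf $\mathcal H^0(P_W)$ is the skyscraper at $0$ with stalk $H^w(U_W,L_W)$. The map $P_W\to\mathcal H^0(P_W)$ is an epimorphism of perverse sheaves, because $\tau_{\le-1}P_W$ still satisfies the support condition. This gives the inequality. ∎

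Part (i) follows, since the $\mathrm{IC}(W,L^W)$ are simple. For (ii) it remains to show that $\mu_W=h^w(U_W,L_W)$ when $w\le3$ and all $t_i\neq 1$.

## 3. A surjectivity lemma

Call a Hermitian metric on a rank one local system *pluriharmonic* if every local flat frame $v$ has $|v|^2=e^{-\varphi}$ with $\partial\bar\partial\varphi=0$.

**Lemma 2.** *Let $X$ be a smooth projective surface with a Kähler form $\omega_X$. Let $D\subset X$ be a curve and $M=X\setminus D$. Let $K$ be a rank one local system on $M$ that has a pluriharmonic metric and nontrivial monodromy around every component of $D$. Then*
$$[\omega_X]\cup\,:H^1(M,K)\to H^3(M,K)$$
*is surjective.*

*Proof.* We work with de Rham cohomology.

**(a) Compact supports.** Let $f$ be a smooth section of the flat bundle $K^\vee$ such that $df$ has compact support. Then $f$ is flat near $D$. It therefore vanishes near $D$, because the local monodromy is nontrivial. Hence $H^1_c(M,K^\vee)\to H^1(M,K^\vee)$ is injective. By Poincaré duality, $H^3_c(M,K)\to H^3(M,K)$ is surjective.

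**(b) A Kähler metric with good cutoffs.** Let $s_D$ be the section of $\mathcal O(D)$ defining $D$. Choose a smooth Hermitian metric on $\mathcal O(D)$ with $\rho=-\log|s_D|^2\ge1$. The function $\psi=\log\rho:M\to[0,\infty)$ is proper. Put
$$\omega=C\omega_X-\sqrt{-1}\,\partial\bar\partial\psi=\Big(C\omega_X-\frac{\sqrt{-1}\,\partial\bar\partial\rho}{\rho}\Big)+\sqrt{-1}\,\partial\psi\wedge\bar\partial\psi .$$
The form $\partial\bar\partial\rho$ extends smoothly to $X$, so the bracket is positive for a large constant $C$. Thus $\omega$ is a Kähler form on $M$, it is cohomologous to $C\omega_X$ there, and $|d\psi|_\omega$ is bounded.

Fix a smooth compactly supported $g:\mathbb R\to[0,1]$ equal to $1$ near $0$, and put $g_\nu=g(\psi/\nu)$. These functions have compact support, they equal $1$ on any given compact set for large $\nu$, and $\sup|dg_\nu|\to0$.

**(c) Two properties of the Laplacian.** Let $\delta$ be the formal adjoint of $d$ on $K$-valued forms, with respect to $\omega$ and the metric of $K$. Put $\Delta=d\delta+\delta d$.

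First, *$\Delta$ commutes with $\omega\wedge$.* In a flat frame with $|v|^2=e^{-\varphi}$ we have $\delta=e^{\varphi}d^*e^{-\varphi}=d^*+\iota_{\nabla\varphi}$. Cartan's formula gives
$$\Delta=\Delta_0+\mathcal L_{\nabla\varphi},$$
where $\Delta_0$ is the ordinary Laplacian and $\mathcal L$ is the Lie derivative. The operator $\Delta_0$ commutes with $\omega\wedge$ because $\omega$ is Kähler. The Lie derivative does too, because
$$\mathcal L_{\nabla\varphi}\,\omega=d\,\iota_{\nabla\varphi}\omega=2\sqrt{-1}\,\partial\bar\partial\varphi=0 .$$

Second, *a smooth $L^2$ form $\alpha$ with $\Delta\alpha=0$ is closed.* Put $A_\nu^2=\|g_\nu d\alpha\|^2+\|g_\nu\delta\alpha\|^2$. Integration by parts gives
$$0=(\Delta\alpha,g_\nu^2\alpha)=A_\nu^2+2(g_\nu d\alpha,\,dg_\nu\wedge\alpha)-2(g_\nu\delta\alpha,\,\iota_{\nabla g_\nu}\alpha).$$
Hence $A_\nu\le4\|\alpha\|\sup|dg_\nu|\to0$, and $d\alpha=0$.

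**(d) Projection.** By (a), a class in $H^3(M,K)$ is represented by a closed form $z$ with compact support. In the Hilbert space of $L^2$ three-forms, project $z$ onto the orthogonal complement of
$$\{dy:\ y\text{ a smooth two-form with compact support}\}.$$
Call the result $\gamma$. Then $\gamma=\lim(z-dy_\nu)$ in $L^2$ for some such forms $y_\nu$, and $d\gamma=\delta\gamma=0$ as distributions. By elliptic regularity, $\gamma$ is smooth and $\Delta\gamma=0$.

For every closed, compactly supported, $K^\vee$-valued one-form $u$, Stokes' theorem gives
$$\int\gamma\wedge u=\lim\int(z-dy_\nu)\wedge u=\int z\wedge u .$$
So $[\gamma]=[z]$ in $H^3(M,K)$, by Poincaré duality.

On a Kähler surface, $\omega\wedge$ is a pointwise isometry from one-forms onto three-forms. Thus $\gamma=\omega\wedge\alpha$ for a smooth $L^2$ one-form $\alpha$. By (c), $\omega\wedge\Delta\alpha=\Delta\gamma=0$. So $\Delta\alpha=0$, and $\alpha$ is closed by (c) again. Therefore $[z]=[\omega_X]\cup[C\alpha]$. ∎

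## 4. Proof of (ii)

By Lemma 1, it suffices to apply the following proposition to each pair $(U_W,L_W)$.

**Proposition 3.** *Let $\mathcal A$ be central and essential in $\mathbb C^n$, with $n\le3$ and all $t_i\ne1$. Then the multiplicity $\mu$ of $\mathbb C_0$ in $P$ equals $h^n(U,L)$.*

*Proof.* The case $n=0$ is trivial. Since $t_i\neq1$, the stalks of $Rj_*L$ vanish on the strata of codimension one. For $n=1,2$, Deligne's formula therefore gives $\mathrm{IC}(\mathbb C^n,L)=\tau_{\le-1}P$. The quotient of $P$ by this simple subobject is the skyscraper with stalk $H^n(U,L)$, as required.

Now let $n=3$. Call a one-dimensional edge $\Lambda$ *resonant* if $\prod_{H_i\supset\Lambda}t_i=1$, and let $m_\Lambda$ be the number of planes containing it. The space $\mathbb P(U_\Lambda)$ is a sphere with $m_\Lambda$ punctures. A nontrivial rank one local system on it has cohomology only in degree one, of dimension $m_\Lambda-2$. So Lemma 1, formula (1) and the cases $n\le2$ give
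$$[P]=[\mathrm{IC}(\mathbb C^3,L)]+\sum_{\Lambda\text{ resonant}}(m_\Lambda-2)\,[\mathrm{IC}(\Lambda,L^\Lambda)]+\mu\,[\mathbb C_0].\tag{2}$$
Put
$$e=\sum_{\Lambda\text{ resonant}}(m_\Lambda-2),\qquad \varepsilon=\begin{cases}1&\text{if }T=1,\\0&\text{if }T\neq1.\end{cases}$$

**Step 1: Euler characteristics at the origin.** Let $\kappa:Z=\mathbb C^3\setminus\{0\}\hookrightarrow\mathbb C^3$, and put
$$I=(\tau_{\le1}Rj_*L)|_Z,\qquad a_k=h^k(Z,I).$$
The truncation triangle shows that $H^k(Z,I)\to H^k(U,L)$ is bijective for $k\le1$ and injective for $k=2$. Hence
$$a_0=0,\qquad a_1=h^1(U,L),\qquad a_2\le h^2(U,L).\tag{3}$$

We compute the Euler characteristic of the stalk at $0$ of each term of (2).

* For $P$ it is $-\chi(U)=0$.
* By Deligne's formula, $\mathrm{IC}(\mathbb C^3,L)=(\tau_{\le2}R\kappa_*I)[3]$. Since $I$ is conic, $(R^k\kappa_*I)_0=H^k(Z,I)$. So this term gives $a_1-a_2$.
* For resonant $\Lambda$, the local system $L^\Lambda$ on $\Lambda\setminus\{0\}$ has monodromy $T$. The stalk of $\mathrm{IC}(\Lambda,L^\Lambda)$ is therefore $\mathbb C[1]$ if $T=1$, and zero otherwise. It gives $-\varepsilon$.

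Therefore
$$\mu=a_2-a_1+\varepsilon e.\tag{4}$$
If $T\ne1$, then (1), (3) and (4) give $\mu=0=h^3(U,L)$. From now on let $T=1$, so that $L$ comes from $K$ on $V\subset\mathbb P^2$.

**Step 2: passing to a surface.** Let $X$ be the blow-up of $\mathbb P^2$ at the points given by the resonant $\Lambda$, with exceptional curves $E_\Lambda$. Let $D$ be the strict transform of the union of the lines $\mathbb P(H_i)$. Put
$$M=X\setminus D=V\ \sqcup\bigsqcup_{\Lambda\text{ resonant}}E_\Lambda^\circ,\qquad E^\circ_\Lambda=E_\Lambda\setminus D\cong\mathbb P(U_\Lambda).$$
Then $\chi(M)=\chi(V)-e$. The monodromy of $K$ around $E_\Lambda$ is $\prod_{H_i\supset\Lambda}t_i=1$, so $K$ extends to a local system on $M$, still written $K$.

Let $\sigma:M\to\mathbb P^2$ and $j':V\to\mathbb P^2$ be the natural maps. We claim that restriction from $M$ to $V$ induces
$$R\sigma_*K\cong\tau_{\le1}Rj'_*K.\tag{5}$$

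Away from the blown-up points, $R\sigma_*K$ and $Rj'_*K$ agree. By (1), their stalks there vanish outside $V$, so the truncation changes nothing.

Now let $B$ be a small ball around a blown-up point. Then $\sigma^{-1}(B)$ is a disc bundle over $E_\Lambda^\circ$, and $B\cap V\simeq U_\Lambda$ is the punctured disc bundle. So the map on stalks is the pullback $H^k(E^\circ_\Lambda,K)\to H^k(U_\Lambda,L_\Lambda)$. Its source vanishes for $k\ne1$, and by (1) it is bijective for $k\le1$. This proves (5).

**Step 3: the Gysin sequence.** The projection $q:Z\to\mathbb P^2$ is a locally trivial $\mathbb C^*$-bundle, so (5) gives $I\cong q^*R\sigma_*K$. Hence $H^*(Z,I)$ is the cohomology of the $\mathbb C^*$-bundle $M\times_{\mathbb P^2}Z$ over $M$, with coefficients pulled back from $K$. Up to sign, the Euler class of this bundle is the pullback $\eta\in H^2(M)$ of the class of a line.

Put $b_k=h^k(M,K)$. We have $b_0=0$ because $K$ is nontrivial, and $b_4=0$ because $M$ is not compact. The Gysin sequence gives $a_1=b_1$ and an exact sequence
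$$0\to H^2(M,K)\to H^2(Z,I)\to H^1(M,K)\xrightarrow{\ \eta\ }H^3(M,K).$$
Let $c$ be the dimension of the cokernel of the last map. Then $a_2=b_2+b_1-b_3+c$, and (4) becomes
$$\mu=b_2-b_3+e+c=\chi(M)+b_1+e+c=\chi(V)+b_1+c .$$
By (3) and (1), $b_1=h^1(U,L)=h^1(V,K)$. Since $V$ is an affine surface and $h^0(V,K)=0$, we have $\chi(V)+b_1=h^2(V,K)=h^3(U,L)$. We have proved
$$\mu=h^3(U,L)+\dim\operatorname{coker}\big(\eta:H^1(M,K)\to H^3(M,K)\big).\tag{6}$$

**Step 4: the cokernel is zero.** We check that Lemma 2 applies. The monodromies around the components of $D$ are the $t_i\ne1$.

*The Kähler class.* Since $D\cdot E_\Lambda=m_\Lambda>0$, the divisor $D$ is ample relative to $X\to\mathbb P^2$. So $D+NH$ is ample for large $N$, where $H$ is the pullback of a line. Choose a Kähler form $\omega_X$ in its class. The class of $D$ vanishes on $M$, so $[\omega_X]|_M=N\eta$.

*The metric on $K$.* Let $f_i$ be a linear form defining $H_i$, and put
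$$\lambda_i=-\frac1\pi\log|t_i|,\qquad\theta=\sum_i\lambda_i\,\frac{df_i}{f_i}.$$
Since $\sum\lambda_i=0$, the form $\theta$ descends to $V$. It has at most a logarithmic pole along $E^\circ_\Lambda$, with residue $\sum_{H_i\supset\Lambda}\lambda_i=0$. So it is a closed holomorphic form on $M$.

Let $\varphi$ be a multivalued primitive of $\operatorname{Im}\theta$; it is pluriharmonic. Let $v$ be a nonzero multivalued flat section of $K$. Continuation along a meridian of the $i$-th line multiplies $v$ by $t_i$, and multiplies $e^{-\varphi}$ by $e^{-2\pi\lambda_i}=|t_i|^2$. These meridians generate $H_1(M,\mathbb Z)$. Hence $|v|^2=e^{-\varphi}$ defines a pluriharmonic metric on $K$.

By Lemma 2 the cokernel in (6) is zero. This proves the proposition and the Theorem. ∎

## 5. Consequences

**Length and intersection cohomology.** Let $\mathcal A$ be central and essential in $\mathbb C^3$, with all $t_i\ne1$, and write $h^k=h^k(U,L)$. By (1), $h^3=\varepsilon\chi(V)+h^1$. By (2) and Proposition 3,
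$$\ell(P)=1+e+h^3 .$$
The complex $\mathrm{IC}(\mathbb C^3,L)$ is conic, so its hypercohomology is its stalk cohomology at $0$. Thus (3) and (4) give
$$\dim \mathrm{IH}^1(\mathbb C^3,L)=h^1,\qquad \dim \mathrm{IH}^2(\mathbb C^3,L)=h^1+h^3-\varepsilon e,$$
and the other groups vanish. When all the $t_i$ are equal, this is [BL, Theorem 1.7(b),(c)]. The characteristic cycle formulas of [BL] follow by applying the characteristic cycle map to (2), as in [BL, §5].

**At most triple points.** Suppose also that all $m_\Lambda\le3$ and that all $t_i$ equal $s\ne1$. Let $n_3$ be the number of $\Lambda$ with $m_\Lambda=3$. Here $\varepsilon=1$ exactly when $s^r=1$. Put $\varepsilon'=1$ if $s^3=1$, and $\varepsilon'=0$ otherwise. Then $e=\varepsilon'n_3$, and counting pairs of lines gives
$$\chi(V)=3-2r+\sum_\Lambda(m_\Lambda-1)=\binom{r-2}2-n_3 .$$

As in [BL], we now use the theorem of Papadima and Suciu [PS, Theorem 1.2]. For such an arrangement, the monodromy on $H^1$ of the Milnor fibre has characteristic polynomial $(x-1)^{r-1}(x^2+x+1)^{\beta_3}$. Here $\beta_3$ is the mod 3 Aomoto–Betti number, a combinatorial invariant. The Milnor fibre is the $r$-fold cyclic cover of $V$ that sends every meridian to the same generator, so $h^1=\varepsilon\varepsilon'\beta_3$. Substituting,
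$$\ell(P)=1+\varepsilon'n_3+\varepsilon\Big[\binom{r-2}2-n_3+\varepsilon'\beta_3\Big],$$
$$\dim\mathrm{IH}^1=\varepsilon\varepsilon'\beta_3,\qquad\dim\mathrm{IH}^2=\varepsilon\Big[\binom{r-2}2-n_3+\varepsilon'(2\beta_3-n_3)\Big].$$

This recovers [BL, Theorem 1.9(b)–(d)], with one correction. In parts (b) and (c) of the arXiv version, $\binom{r-1}2$ should read $\binom{r-2}2$. For example, all intersection cohomology vanishes for the three coordinate planes.

**Failure in characteristic two.** The proofs of Lemma 1 and formula (6) work over any coefficient field. Take the six planes
$$(x^2-y^2)(y^2-z^2)(z^2-x^2)=0,$$
with coefficients in $\mathbb F_4$ and all $t_i$ equal to the same primitive cube root of unity. Then $T=1$, and the blown-up points are the four triple points $(1:\pm1:\pm1)$.

The pencil of conics through these points has three singular members, and their strict transforms make up $D$. So $M$ is a $\mathbb P^1$-bundle over a sphere $S$ with three punctures, and $K$ is the pullback of a nontrivial local system $K_0$ on $S$. By the Leray spectral sequence, $H^1(M,K)$ and $H^3(M,K)$ are both identified with the one-dimensional space $H^1(S,K_0)$. The class $\eta$ acts by its degree on a conic, which is $2=0$. Hence (6) gives $\mu=h^3(U,L)+1$.

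So (ii) fails over $\mathbb F_4$, and every proof of it must use some property of the coefficient field. In the proof above, this happens only in Lemma 2 and its application in Step 4.

## References

[AB1] T. Abebaw, R. Bøgvad, *Decomposition of D-modules over a hyperplane arrangement in the plane*, Ark. Mat. 48 (2010), 211–229.

[AB2] T. Abebaw, R. Bøgvad, *Decomposition factors of D-modules on hyperplane configurations in general position*, Proc. Amer. Math. Soc. 140 (2012), 2699–2711.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFNP] P. Brosnan, H. Fang, Z. Nie, G. Pearlstein, *Singularities of admissible normal functions*, Invent. Math. 177 (2009), 599–629.

[BG] R. Bøgvad, I. Gonçalves, *Length and decomposition of the cohomology of the complement to a hyperplane arrangement*, Proc. Amer. Math. Soc. 147 (2019), 2265–2273.

[BGLW] N. Budur, P. Gatti, Y. Liu, B. Wang, *On the length of perverse sheaves and D-modules*, arXiv:1709.00876.

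[BL] N. Budur, Y. Liu, *Length of perverse sheaves on hyperplane arrangements*, arXiv:1903.01924.

[BW] N. Budur, B. Wang, *Cohomology jump loci of quasi-projective varieties*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 227–236.

[Ga] M. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954), 140–145.

[Li] Y. Liu, *The deletion restriction method for plane curve germ complement*, arXiv:2007.06983.

[Lo] E. Looijenga, *Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$*, Contemp. Math. 150 (1993), 205–228.

[Mo] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules*, Mem. Amer. Math. Soc. 185 (2007).

[PS] Ş. Papadima, A. Suciu, *The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy*, Proc. Lond. Math. Soc. 114 (2017), 961–1004.

[Sa] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990), 221–333.

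[Si] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.

[Zu] S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979), 415–476.
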